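\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\La{\Lambda}
\def\ord{\operatorname{ord}}
\def\ed{\hspace{1cm}\Box}
\def\ni{\medskip\noindent}

\begin{document}

\title{Ample divisors on the blow up of $\P^n$ at points in special position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Angelini \cite{An} proved that, on the blow up of $\P^3$ at general points, the divisor $dH-\sum E_i$ with $d\geq5$ is ample as soon as its top self-intersection is positive. This note determines how special the points must be for that conclusion to fail. We treat every dimension $n\geq3$ and every common multiplicity.

We work over $\C$. Let $U\subset(\P^n)^k$ be the space of $k$-tuples of distinct points. For $p\in U$ let $X_p$ be the blow up of $\P^n$ at these points, with hyperplane class $H$ and exceptional divisors $E_i$. For positive integers $d,m$ put
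$$L=dH-m\sum_{i=1}^kE_i,\qquad q=\lceil d/m\rceil-1 .$$
The set $B\subset U$ where $L$ is not ample is closed. It contains the set $B_1$ where some $q+1$ of the points are collinear. If $k>q$, then $B_1$ has $\binom{k}{q+1}$ components, each of codimension $(n-1)(q-1)$.

\ni
{\bf Theorem.} Let $n\geq3$ and $d>4m$, and assume $L^n=d^n-km^n>0$.
\begin{itemize}
\item[(a)] Every component of $B$ has codimension $>\max\{0,(n-1)(q-7)\}$.
\item[(b)] Every component of $B$ not contained in $B_1$ has codimension $>2(n-1)(q-18)$.
\item[(c)] If $d>35m$ and $k>q$, then $B$ has codimension exactly $(n-1)(q-1)$, and its components of maximal dimension are the components of $B_1$.
\end{itemize}

\ni
{\bf Corollary 1.1.} Assume moreover $d>66m$ and $k>q$. If $k-q+2$ of the points are general, then $L$ is ample for {\em every} choice of the other $q-2$ points.

\ni
{\bf Corollary 1.2.} Let $n\geq3$ and $q=\lfloor k^{1/n}\rfloor\geq18$. Outside a countable union of subvarieties of $U$ of codimension $>2(n-1)(q-18)$, the Seshadri constant of $\O_{\P^n}(1)$ at the $k$ points equals $k^{-1/n}$ if and only if no $q+1$ of them are collinear.

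\ni
{\bf Remark 1.1.} The number $q-2$ in Corollary 1.1 is optimal, since $q-1$ points could be put on the line through two of the others. The bound in (b) is optimal apart from the constant $18$: the configurations with $2q+2$ points on a conic lie in $B$ and have codimension $2(n-1)q-n-1$. We expect (c) to hold for all $d>4m$, but for $d\leq35m$ we only prove (a) and (b).

\medskip
The earlier results assert that $B\neq U$. For $m=1$ this is due to Xu \cite{Xu} in the plane (see also K\"uchle \cite{Ku}), to Angelini \cite{An} in $\P^3$, and to Ballico \cite{Ba} for $n\geq3$ and $d\geq2$. For arbitrary $m$ it is a form of Nagata's conjecture and of its higher dimensional analogue. OpenAI \cite{O1,O2} recently proved it for large $k$, and Ito \cite{It} obtained the explicit range $k\geq3^n$. So the positivity of the codimension in (a) is known, and what is new here is its size and the description of the largest components. The statement is parallel to the description, by Green \cite{Gr} and Voisin \cite{Vo}, of the largest component of the Noether--Lefschetz locus.

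From \cite{An} we take the idea of placing the points on an irreducible complete intersection curve. Ours will be residual to a line, and the nodes on that line are smoothed at carefully chosen speeds. Tuning a nodal degeneration so that no volume is lost is the main idea of \cite{O1,O2}, and Bruce \cite{Br} expressed it in terms of semistable models. Lemma 2.2 is a version, on a curve of any genus, of the compression step explained in \cite{It}.

The proof is arranged as follows. Suppose that $B$ has a component of small codimension. After a few points have been fixed, it has positive intersection number with a cycle on which some points move along disjoint lines and the others stay still. We deform this cycle continuously, but not algebraically, into $U\setminus B$, which is a contradiction. Disjoint lines exist only for $n\geq3$, so the method does not apply to the plane.

\section{Preliminary material and lemmas}

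We keep the hypotheses of the Theorem, so $q\geq4$. Fix a rational number $w$ with $m/d<w<\min\{1/q,k^{-1/n}\}$, and put
$$\lambda=\frac1{qw},\qquad\text{so that}\qquad 1<\lambda\leq1+\frac1q .$$
Call $N>0$ {\em admissible} if $s=Nw$ and $\rho=N/q=\lambda s$ are integers. Let $h(p,N)$ be the dimension of the space of forms of degree $N$ with multiplicity at least $s$ at each point of $p$, and set
$$\beta(N)=(w^{-n}-k)\binom{s+n-1}{n}+2\binom{s+n-1}{n-1}.$$

For a divisor $D$ on an $n$-fold let $\hat h^i(D)=\limsup\, n!\,h^i(ND)/N^n$. These functions are homogeneous and extend continuously to real classes.

\ni
{\bf Theorem (de Fernex--K\"uronya--Lazarsfeld \cite{FKL}).} A class is ample if and only if all $\hat h^i$ with $i>0$ vanish in a neighbourhood of it.

\ni
{\bf Lemma 2.1.} If $h(p,N)\leq\beta(N)$ for all admissible $N$, then $L$ is ample on $X_p$.

\ni
{\it Proof.} Let $D=H-\sum u_iE_i$ with rational $0<u_i<w$, and let $N$ be sufficiently divisible. Then $H^j(ND)=0$ for $j\geq2$, and $H^1(ND)$ is the cokernel of
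$H^0(\O_{\P^n}(N))\to\bigoplus\O/\mathfrak m_{p_i}^{Nu_i}$. It is a quotient of the corresponding cokernel for $u_i=w$, whose dimension is at most
$$k\binom{s+n-1}n-\binom{N+n}n+\beta(N)=O(N^{n-1}).$$
So the $\hat h^j$ with $j>0$ vanish near $L$. $\ed$

\medskip
The next lemma provides the dimension count. We write $D(P)$ for the coefficient of a divisor $D$ at a point $P$.

\ni
{\bf Lemma 2.2.} Let $C$ be a smooth irreducible projective curve and $D$ a $\mathbb Q$-divisor on it of degree $e>0$. Let $P_1,\dots,P_{n-1},Q_1,\dots,Q_\kappa$ be distinct points, with $\kappa\leq\lambda^ne$, and let $\gamma_j$ be rational functions such that
\begin{equation}\tag{2.1}
\ord_{P_j}\gamma_j+D(P_j)=-(\lambda-1)\lambda^{j-1}e .
\end{equation}
For $F\in\C(C)[y_1,\dots,y_{n-1}]$ and $P\in C$, let $F_{I,P}$ be the coefficient of $y^I$ in $F$, except that for $P=P_j$ we expand in $y_j-\gamma_j$ instead of $y_j$. Consider the $F$ such that
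\begin{equation}\tag{2.2}
\ord_PF_{I,P}+(\rho-|I|)D(P)\geq0\qquad\text{for all $I$ and $P$,}
\end{equation}
and such that the left side is at least $s-|I|$ when $P$ is one of the $Q_i$. They form a vector space of dimension at most
$$(\lambda^ne-\kappa)\binom{s+n-1}n+\binom{s+n-1}{n-1}.$$

\ni
{\it Proof.} The formula $\mu_P(F)=\min_I(\ord_PF_{I,P}-|I|D(P))$ defines a valuation. Given a $\mathbb Q$-divisor $A$, say that $F$ has type $(A,D)$ if $\mu_P(F)\geq-A(P)$ for all $P$. Thus (2.2) means type $(\rho D,D)$.

Let $F\neq0$ have type $(A,D)$, and write $F=y_1^iG$ with $y_1\nmid G$. Put $\epsilon=(\lambda-1)e$ and $D'=D+\epsilon P_1$. By (2.1) we have $\mu_P(y_1)=-D'(P)$ for all $P$. Hence $G$ has type $(A_1,D)$ with $A_1=A-iD'$. The coefficients of top total degree of $G$ do not depend on $P$, and a principal divisor has degree zero. So the total degree of $G$ is at most $\sigma=\deg A_1/e$.

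Now set $y_1=0$. A term $b\,(y_1-\gamma_1)^uy^J$ of the expansion of $G$ at $P_1$ becomes $\pm b\gamma_1^uy^J$. Since $u\leq\sigma-|J|$,
\begin{align*}
\ord_{P_1}(b\gamma_1^u)&\geq-A_1(P_1)+|J|D(P_1)-u\epsilon\\
&\geq-A_1(P_1)-\sigma\epsilon+|J|D'(P_1).
\end{align*}
At the other points we only discard terms. So $G|_{y_1=0}$ has type $(A',D')$ with $A'=A_1+\sigma\epsilon P_1$, and
$$\deg D'=\lambda e,\qquad\frac{\deg A'}{\deg D'}=\frac{\deg A}{\deg D}-\lambda i .$$
By (2.1) the same step applies to $y_2$ and $D'$, and so on.

Start with $A=\rho D$ and perform $n-1$ steps. We find that if $by^I$ is the lexicographically lowest term of $F$, then $\operatorname{div}b+A_I\geq0$. Here $A_I$ depends only on $I$, agrees with $(\rho-|I|)D$ away from the $P_j$, and has degree $\lambda^ne(s-|I|)$. Thus $|I|\leq s$. The conditions at the $Q_i$ confine $b$ to a space of dimension at most $(\lambda^ne-\kappa)(s-|I|)+1$. Summing over $I$ gives the bound. $\ed$

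\medskip
We will use repeatedly that condition (2.2) at $P$ is unchanged if a variable is translated by a function $\gamma$ with $\ord_P\gamma+D(P)\geq0$.

Take affine coordinates $x_1,\dots,x_{n-1},z$ on $\P^n$. Let $\ell$ be the line $x=0$ and $\infty$ its point at infinity. Fix polynomials $A_1(z),\dots,A_{n-1}(z)$ of degree $q-1$ whose product has simple roots. We call these $(n-1)(q-1)$ points of $\ell$ the {\em nodes}. Let $\mathcal A$ be the affine space of tuples $f=(f_1,\dots,f_{n-1})$ of forms of degree $q$ with
$$f_j\equiv x_jA_j(z)\pmod{\I_\ell^2}.$$
Call $f\in\mathcal A$ {\em good} if its zero scheme $C_f$ is a reduced curve with exactly one component besides $\ell$. Good tuples exist by Bertini's theorem. The main technical result is:

\ni
{\bf Proposition 2.1.} Write $k=k_0+k_1$ with $0\leq k_0\leq2(n-1)q$. Let $Z\subset\P^n$ be a closed set such that $H^0(\I_Z(q))\to H^0(\O_\ell(q))$ is surjective. Let $T$ be a compact set of pairs $(f,p')$, where $f$ is good and $p'$ is a $k_0$-tuple of distinct smooth points of $C_f$ lying in $Z$. Then for each admissible $N$ there is a continuous map $p'':T\to(\C^n)^{k_1}$ such that, everywhere on $T$,
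$$(p',p'')\in U\qquad\text{and}\qquad h((p',p''),N)\leq\beta(N).$$

\ni
{\it Proof. Step 1: the speeds.} Since $\lambda^nq^n=w^{-n}>k$, there are rational numbers $e_0,e_1$ with
$$e_0+e_1=q^n,\qquad k_0<\lambda^ne_0\leq k_0+1,\qquad k_1<\lambda^ne_1 .$$
Put $\epsilon_{ij}=(\lambda-1)\lambda^{j-1}e_i$ for $1\leq j<n$. Then $\epsilon_{0j}\leq(k_0+1)/q\leq2n-1$. As $q\geq4$ and $n\geq3$, we also have
$$\bar\theta:=\frac{q^n-q-e_0}{(n-1)(q-1)}\geq\frac{q^n-2nq}{(n-1)(q-1)}\geq2n .$$
Pick two roots $P_j,P'_j$ of each $A_j$, and integers $\alpha_j,\alpha'_j$ such that
\begin{equation}\tag{2.3}
\theta_P=\alpha_j+\epsilon_{0j}\ \text{ for }P=P_j,\qquad
\theta_P=\alpha'_j-\epsilon_{1j}\ \text{ for }P=P'_j
\end{equation}
are within $1/2$ of $\bar\theta$. These integers are positive. At least $n-1$ nodes remain. Give them a common value $\theta_P$ so that the mean over all nodes is $\bar\theta$. Every $\theta_P$ is then within $1$ of $\bar\theta$.

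Choose an integer $\Delta>0$ such that all $a_P=\Delta/\theta_P$ are integers. If $a$ is the least of them, then $a_P<2a$ for all $P$. Put $M=N\Delta$.

\ni
{\it Step 2: the points $p''$.} For a root $P$ of $A_j$, take a form of degree $q$ which vanishes on $Z$, at $\infty$ and at the other roots of $A_j$, but not at $P$. Let $g_P$ be the tuple with this form in place $j$ and zeros elsewhere, and set
$$f_\tau=f+\sum_P\tau^{a_P}g_P .$$
For small $\tau$ the curve $f_\tau=0$ is smooth at $\infty$, with local parameter $1/z$. Fix an integer $b_0\geq\max\theta_P$, and put
$$\psi_j^0=x_j^{\alpha_j}\prod_{P\neq P_j}(z-z(P))^{b_0},\qquad\phi_j=(z-z(P'_j))^{-\alpha'_j},$$
the product running over nodes. Expand $\psi^0_j$ along the curve at $\infty$ in powers of $z$. Let $\psi_j$ be the polynomial obtained from $\psi_j^0$ by subtracting the finitely many terms of degree $>q$ of this expansion. The subtracted coefficients are rational functions of $(f,\tau)$, regular near $\tau=0$. They vanish for $\tau=0$, because $\psi_j^0$ vanishes on $\ell$.

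Fix distinct $z_1,\dots,z_{k_1}\in\C$ which are not nodes, and consider the equations
\begin{equation}\tag{2.4}
z=z_i,\qquad f_\tau=\tau^M(\psi+\tau^\Delta\phi).
\end{equation}
For $\tau=0$ they have the simple solution $(0,z_i)\in\ell$. Since $T$ is compact, for small $\tau$ they have a unique nearby solution $p''_i$, continuous on $T$. As $Z\cap\ell=\emptyset$, the points of $(p',p'')$ are distinct. We claim that every sufficiently small $\tau\neq0$ gives the required map.

Suppose not. Consider the constructible set of $(f,p',p'',\tau)$ with $f\in\mathcal A$, $\tau\neq0$, $(p',p'')\in U$ and $p'\subset Z\cap C_f$, such that (2.4) holds and $h((p',p''),N)>\beta(N)$. Its closure contains a point with $\tau=0$, $(f,p')\in T$ and $p''_i=(0,z_i)$. Taking an arc through this point, we may regard $f,p',p'',\tau$ as defined over $R=\C[[\pi]]$. Let $K$ be the fraction field of $R$, with its valuation $v$ normalized by $v(\tau)=1$. The space $\mathcal F$ of forms of degree $N$ over $K$ with multiplicity $\geq s$ at all the points has dimension $>\beta(N)$. We will show that this is impossible.

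\ni
{\it Step 3: the nodes.} The curve $\mathcal C=\{f_\tau=0\}$ is flat over $R$. Its special fibre is a reduced curve $C_0\cup\ell$ with $C_0$ irreducible. Let $v_0,v_1$ be the valuations along $C_0$ and $\ell$ which extend $v$.

Let $P$ be a root of $A_j$, and assume $z(P)=0$. Near $P$ the equations of index $l\neq j$ give $x_l\in(x_j^2,\tau^a)R[[x_j,z]]$. The $j$-th equation then becomes a series in $x_j,z$ with the following properties: its constant term is a unit times $\tau^{a_P}$ modulo $\tau^{2a}$, its linear terms are divisible by $\tau^a$, and its quadratic part is nondegenerate modulo $\pi$. Since $a_P<2a$, its critical value is a unit times $\tau^{a_P}$. So the completed local ring of $\mathcal C$ at $P$ is
$$R[[\xi,\eta]]/(\xi\eta-\tau^{a_P}),$$
where $\xi$ is a parameter on $C_0$ and $\eta$ is one on $\ell$. The function $x_j$ is also a parameter on $C_0$.

A polynomial $b$ over $K$ has an expansion $\sum_{i\in\mathbb Z}c_i\xi^i$ at $P$, with $v_0(b)=\min v(c_i)$ and $v_1(b)=\min(v(c_i)+ia_P)$. Suppose that $v_0(b)\geq0$ and $v_1(b)\geq u\Delta$ for an integer $u$. Then $v(c_i)=0$ forces $i\geq u\theta_P$, and $v(c_i)+ia_P=u\Delta$ forces $i\leq u\theta_P$. Therefore
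\begin{equation}\tag{2.5}
\ord_P\bigl(b|_{C_0}\bigr)\geq u\theta_P,\qquad\ord_P\bigl((\tau^{-u\Delta}b)|_\ell\bigr)\geq-u\theta_P .
\end{equation}

\ni
{\it Step 4: two limits of a form.} Choose monomials giving a basis of the homogeneous coordinate ring of $C_0\cup\ell$. The reduction of $f_\tau$ is a regular sequence. So each $F\in\mathcal F$ can be written uniquely as
$$F=\sum_{|I|\leq\rho}u_I\,(f_\tau/\tau^M)^I,$$
where $u_I$ is a $K$-linear combination of the chosen monomials of degree $N-q|I|$. Define polynomials $b_I$ by $\sum u_Iy^I=\sum b_I(y-\psi)^I$. Let $\mathcal F_R\subset\mathcal F$ be the $R$-module defined by
$$v_0(b_I)\geq0,\qquad v_1(b_I)\geq(\rho-|I|)\Delta\qquad\text{for all }I.$$
These inequalities imply $v_0(u_I),v_1(u_I)\geq0$. The coordinate ring above is reduced, so $u_I$ then has coefficients in $R$. Hence $\mathcal F_R$ is free of rank $\dim\mathcal F$. For $F\in\mathcal F_R$ put
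$$F_0=\sum u_I|_{C_0}\,y^I,\qquad F_1=\sum\bigl(\tau^{(|I|-\rho)\Delta}b_I\bigr)|_\ell\,(y+\phi)^I .$$
The map $F\mapsto(F_0,F_1)$ has kernel $\pi\mathcal F_R$, so its image has dimension $\dim\mathcal F$ over $\C$.

We apply Lemma 2.2 twice. On the normalization of $C_0$, with $H_\infty$ the divisor at infinity, we use the points $P_j$ and
$$D_0=qH_\infty-\sum\theta_PP,\qquad\gamma_j=\psi_j^0|_{C_0}.$$
On $\ell$ we use the points $P'_j$ and
$$D_1=q\infty+\sum\theta_PP,\qquad\gamma_j=-\phi_j .$$
Since $\deg C_0=q^{n-1}-1$, these divisors have degrees $e_0$ and $e_1$. In both cases (2.1) follows from (2.3).

Condition (2.2) holds for $F_0$ away from the nodes, because $u_I$ is a form of degree $q(\rho-|I|)$. At a node $P$, (2.5) gives the condition for the expansion in $y-\psi^0$. If $P\neq P_j$, then $\ord_P\psi_j^0\geq\theta_P$, so the translation of $y_j$ can be removed.

For $F_1$ we first expand in $y+\phi$. The condition holds at the nodes by (2.5), and at the other finite points of $\ell$ the coefficients are regular. It holds at $\infty$ because $z^{-q}\psi_j$ is regular on $\mathcal C$ there. The translation of $y_j$ can be removed at every $P\neq P'_j$, since $\phi_j$ is regular there and $D_1\geq0$.

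\ni
{\it Step 5: multiplicities.} As points $Q_i$ we take the reductions of $p'$ on $C_0$, and the points $z_i$ on $\ell$.

A point of $p'$ lies on $\mathcal C$, because the $g_P$ vanish on $Z$, and its reduction is a smooth point. In an affine chart containing it we can complete $f_\tau$ to formal coordinates $(\zeta,f_\tau)$ over $R$, centred at the point. Substituting $f_\tau=\tau^My$ turns $F$ into a series in $R[[\zeta,y]]$ of order $\geq s$. Its reduction is $F_0$, written in that chart. So the form $u_I|_{C_0}$ vanishes there to order $\geq s-|I|$, as required.

Near $p''_i$ use the formal coordinates $\zeta=z-z_i$ and $f_\tau$, and substitute
$$f_\tau=\tau^M\bigl(\psi|_{\mathcal C}+\tau^\Delta(y+\phi)\bigr).$$
After this substitution $u_I\equiv u_I|_{\mathcal C}$ modulo $\tau^M$. As $M>\rho\Delta$, the series $\tau^{-\rho\Delta}F$ lies in $R[[\zeta,y]]$ and reduces to $F_1$. By (2.4) the point $p''_i$ has $\zeta=0$ and $y\equiv0$ modulo $\tau^{M-\Delta}$. So $F_1$ has multiplicity $\geq s$ at $\zeta=y=0$.

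Adding the two bounds of Lemma 2.2 gives $\dim\mathcal F\leq\beta(N)$, a contradiction. $\ed$

\medskip
To construct the compact set $T$ we need the following result.

\ni
{\bf Theorem (Hartshorne--Hirschowitz \cite{HH}).} If $Y$ is a union of general lines in $\P^n$, $n\geq3$, then $H^0(\O_{\P^n}(j))\to H^0(\O_Y(j))$ has maximal rank for all $j\geq0$.

\ni
{\bf Lemma 2.3.} Let $S\subset\P^n$ be finite, and let $\La$ be a line containing at most $q$ points of $S$. Suppose that $S'=S\setminus\La$ imposes independent conditions on forms of degree $\sigma$. Let $c'\geq0$ and $t\geq3$ be integers with
\begin{equation}\tag{2.6}
12(c'+2)\leq(n-1)(t+1)(t+2),\qquad t+\sigma+3\leq q .
\end{equation}
Let $\ell,\Gamma_1,\dots,\Gamma_{c'}$ be general lines, and put $\Gamma=\bigcup\Gamma_j$. Then $H^0(\I_{S\cup\Gamma}(q))\to H^0(\O_\ell(q))$ is surjective. Moreover there is a continuous family of good tuples $f_u$, for $u\in\prod\Gamma_j$, such that the points of $S$ and $u_1,\dots,u_{c'}$ are smooth points of $C_{f_u}$.

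\ni
{\it Proof.} We have $\frac1t\binom{t+n-1}n\geq\frac1{12}(n-1)(t+1)(t+2)$. Indeed equality holds for $n=3$, and passing from $n$ to $n+1$ multiplies the left side by $\frac{t+n}{n+1}\geq\frac n{n-1}$. By (2.6) and the theorem just quoted, the $c'+2$ lines $\La,\ell,\Gamma_j$ impose independent conditions in degree $t-1$.

Let $Y$ be their union. Then $\I_Y$ is $t$-regular, and $\I_{S'}$ is $(\sigma+1)$-regular. Hence $\I_{Y\cup S'}(q-2)$ is globally generated, and forms of degree $q-1$ or $q$ can be prescribed arbitrarily on $Y\cup S'$. This gives the first assertion. Multiplying by the linear forms which vanish on $\ell$, we also get:
\begin{itemize}
\item[$(*)$] If $G$ is $\La$ or some $\Gamma_j$, then every section of $\O_G(q)$ extends to a section of $\I_\ell^2(q)$ which vanishes on $S'$ and on the other lines.
\end{itemize}

Let $V$ be the space of sections of $\I_\ell^2(q)$ vanishing on $S\cup\Gamma$. It contains
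$$H^0(\O(1))\cdot H^0(\I_\ell(1))\cdot H^0(\I_{Y\cup S'}(q-2)).$$
So $V$ embeds the complement of $Y\cup S'$, and every conormal vector at a point of $\Gamma\cup\La\cup S'$ is the differential of a member of $V$. By $(*)$, some member of $V$ does not vanish on $\La$.

Extend $A_j$ to a form $\tilde A_j$ of degree $q-1$ vanishing on $\La\cup\Gamma\cup S'$. Let $g_j$ be a general element of $x_j\tilde A_j+V$, so that $g\in\mathcal A$. By Bertini's theorem, $C_g$ is a reduced curve $C^*\cup\ell\cup\Gamma$ with $C^*$ irreducible, and it is smooth at the points of $S$. The dependence of $dg_2,\dots,dg_{n-1}$ at a given point of $\Gamma$ is a condition of codimension two. Hence the surface $\Sigma=\{g_2=\dots=g_{n-1}=0\}$ is smooth along $\Gamma$. On it
$$\Gamma_j^2=n-1-(n-2)q<0 .$$

The sections of $\O_{\Gamma_j}(q)$ vanishing at a variable point $u_j\in\Gamma_j$ form a vector bundle of rank $q\geq2$ on a $2$-sphere. This bundle has a nowhere vanishing continuous section $\chi_j(u_j)$. We can choose it so that $\chi_j(u_j)$ has a simple zero at $u_j$ whenever $u_j$ is one of the finitely many singular points of $C_g$. Lift it linearly by $(*)$, and put
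$$f_u=\Bigl(g_1+\varepsilon\sum_j\chi_j(u_j),\ g_2,\dots,g_{n-1}\Bigr)\in\mathcal A .$$
For small $\varepsilon>0$, every $C_{f_u}$ is a reduced curve through $S$ and the $u_j$, smooth at the points of $S$. It is smooth at $u_j$ as well. If $u_j$ is near a singular point of $C_g$, the first equation has nonzero derivative along $\Gamma_j$ at $u_j$. The other $u_j$ range over a compact set of smooth points of $C_g$.

It remains to see that $f_u$ is good for all $u$ once $\varepsilon$ is small. Otherwise, let $\varepsilon\to0$ along a sequence of counterexamples. Some component other than $\ell$ has a limit not containing $C^*$. This limit is connected, so it is one of the $\Gamma_j$. The component is therefore a line on $\Sigma$ close to $\Gamma_j$, and it equals $\Gamma_j$ because $\Gamma_j^2<0$. But the first equation does not vanish on $\Gamma_j$. $\ed$

\medskip
Finally, let $W\subset(\P^n)^k$ be an irreducible closed subvariety of codimension $c$. For $I\subset\{1,\dots,k\}$ let $c(I)$ be the codimension of its projection to $(\P^n)^I$. Transcendence degree is submodular, so $c(I)$ is increasing and supermodular. We use the following case of \cite[Theorem A]{CC}.

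\ni
{\bf Theorem (Castillo--Cid-Ruiz--Li--Monta\~no--Zhang).} Suppose that $|J|=c$ and that $|J\cap I|\geq c(I)$ for all $I$. Then $W$ has positive intersection number with the product of a line in each factor indexed by $J$ and a point in each other factor.

\medskip
Fix $I$ maximizing $c(I)-|I|$, so that $|I|\leq c(I)$. Let $S$ be a general point of the projection of $W$ to $(\P^n)^I$. Let $W'$ be a component of the fibre of $W$ over $S$, viewed in the product of the remaining factors. It has codimension $c'=c-c(I)$.

\ni
{\bf Lemma 2.4.} There are $c'$ of the remaining factors such that $W'$ has positive intersection number with the product of a line in each of them and a point in each of the others.

\ni
{\it Proof.} For $Q$ disjoint from $I$, the projection of $W'$ to $(\P^n)^Q$ has codimension $c'(Q)=c(I\cup Q)-c(I)$. By the choice of $I$ this is at most $|Q|$. So there is a minimal set $J$ of remaining indices with $|J\cap Q|\geq c'(Q)$ for all $Q$. In particular $|J|\geq c'$.

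By supermodularity, the sets $Q$ for which equality holds are closed under unions. By minimality they cover $J$. Hence $|J|=c'(Q)\leq c'$ for some $Q$, and the theorem applies to $W'$. $\ed$

\ni
{\bf Lemma 2.5.} Suppose that $W$ meets $U$, regard $S$ as a subset of $\P^n$, and let $r\geq1$ be an integer.
\begin{itemize}
\item[(i)] If $c(I)\leq(n-1)(r-1)$, then $S$ imposes independent conditions in degree $r$.
\item[(ii)] If $c(I)\leq10(n-1)(r-1)$, then for some line $\La$ the set $S\setminus\La$ imposes independent conditions in degree $5r$.
\end{itemize}

\ni
{\it Proof.} We use the matroid argument familiar from the Segre bound (see \cite{NT}). Edmonds' theorem \cite{Ed} says that a finite family of vectors is a union of $r$ independent families if the size of each subfamily is at most $r$ times its rank.

Fix $j\in\{1,5\}$. For $Y\subset S$ let $h_Y$ be the number of conditions which $Y$ imposes in degree $j$. Call a nonempty $Y$ {\em crowded} if $|Y|\geq r(h_Y-1)+2$. Suppose that $S'\subset S$ has no crowded subset, and let $x\in S'$. Apply Edmonds' theorem to the evaluations at the points of $S'\setminus\{x\}$, taken modulo the evaluation at $x$. It shows that $S'\setminus\{x\}$ is covered by $r$ hypersurfaces of degree $j$ which miss $x$. So $S'$ imposes independent conditions in degree $jr$.

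Now let $Y$ be crowded and put $h=h_Y$. Then $|Y|-h>(r-1)(h-1)$. Let $\delta$ be the dimension of the base locus of the forms of degree $j$ through $Y$. Then $h\geq\binom{j+\delta}{\delta}$. This base locus is determined by $h$ points of $Y$ and contains the others. As $S$ is general, it follows that $c(I)\geq(|Y|-h)(n-\delta)$. Since also $c(I)\geq|S|$, we get
\begin{equation}\tag{2.7}
c(I)>(r-1)(h-1)\max\{n-\delta,1\}.
\end{equation}

For $j=1$ we have $h-1=\delta\geq1$, so (2.7) gives $c(I)>(n-1)(r-1)$. This proves (i).

Let $j=5$. If $h\geq11$, then $h-1\geq10\max\{\delta,1\}$, and (2.7) contradicts the hypothesis of (ii). So $h\leq10$. A set of at most $11$ points imposes independent conditions on quintics unless $7$ of them are collinear (project to a plane and use \cite[Proposition 1]{EGH}). Hence $Y$ has $7$ collinear points, and $h\geq6$. At most $4$ points of $Y$ are off their line, since $6$ points on it and $5$ off it would give $h\geq11$. So this line contains at least $5r-2\geq3$ points of $Y$.

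Two lines each containing $5r-2$ points of $S$ would give $c(I)\geq(n-1)(10r-8)$, which is too large. So there is at most one such line. Take it as $\La$, or take any line if there is none. Then $S\setminus\La$ has no crowded subset. $\ed$

\section{Proof of Theorem}

First take $k_0=0$ and $Z=\emptyset$ in Proposition 2.1, with $T$ consisting of a single good tuple. For each admissible $N$ we obtain a point of $U$ with $h(p,N)\leq\beta(N)$. By semicontinuity a very general point satisfies all these inequalities. So $B\neq U$ by Lemma 2.1.

Now let $W$ be the closure in $(\P^n)^k$ of a component of $B$, and let $c$ be its codimension. Assume, contrary to (a) or (b), that one of the following holds:
\begin{align}
\tag{3.1}&c\leq(n-1)(q-7);\\
\tag{3.2}&c\leq2(n-1)(q-18)\quad\text{and}\quad W\cap U\not\subset B_1 .
\end{align}
Apply Lemma 2.1 at a very general point of $W$, and then semicontinuity. This gives an admissible $N$ with
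\begin{equation}\tag{3.3}
h(p,N)>\beta(N)\qquad\text{for all }p\in W\cap U .
\end{equation}
Let $I$, $S$, $W'$ and $c'$ be as in Lemma 2.4. We check the hypotheses of Lemma 2.3.

In case (3.1) let $\La$ be a line missing $S$, and put
$$\sigma=\Bigl\lceil\frac{c(I)}{n-1}\Bigr\rceil+1,\qquad b=\Bigl\lfloor\frac{c'}{n-1}\Bigr\rfloor,\qquad t=b+3 .$$
Lemma 2.5(i) gives the independence in degree $\sigma$. Since $b$ is an integer,
$$\frac{12(c'+2)}{n-1}\leq12b+18\leq(b+4)(b+5),\qquad t+\sigma+3<\frac c{n-1}+8\leq q+1 .$$

In case (3.2) put
$$r=\Bigl\lceil\frac{c(I)}{10(n-1)}\Bigr\rceil+1,\qquad\sigma=5r,\qquad b=\Bigl\lfloor\frac{c'}{2(n-1)}\Bigr\rfloor,\qquad t=b+6,$$
and take $\La$ from Lemma 2.5(ii). It contains at most $q$ points of $S$, because $W\cap U\not\subset B_1$. Here
$$\frac{12(c'+2)}{n-1}\leq24b+30\leq(b+7)(b+8),\qquad t+\sigma+3<\frac c{2(n-1)}+19\leq q+1 .$$

So (2.6) holds in both cases. Lemma 2.3 gives disjoint lines $\Gamma_j$ missing $S$, and a continuous family of pairs $(f_u,(S,u))$ parametrized by $T=\prod\Gamma_j$. We have
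$$k_0=|S|+c'\leq c\leq2(n-1)q,$$
so Proposition 2.1 applies with $Z=S\cup\Gamma$. Place the $u_j$ in the $c'$ factors given by Lemma 2.4, and consider the map
$$\Phi:T\longrightarrow(\P^n)^{k-|S|},\qquad\Phi(u)=(u,p''(u)).$$
As $p''$ takes its values in an affine space, $\Phi$ is homotopic to the inclusion of $T\times\{\text{point}\}$. By Lemma 2.4 the class $\Phi_*[T]$ has positive intersection number with $W'$. Hence $\Phi(u)\in W'$ for some $u$. The configuration $p=(S,u,p''(u))$ then lies in $W\cap U$ and satisfies $h(p,N)\leq\beta(N)$, contradicting (3.3). This proves (a) and (b).

If $d>35m$, then $q\geq35$ and $2(q-18)\geq q-1$. So (c) follows from (b). $\ed$

\ni
{\it Proof of Corollary 1.1.} We must show that $B$ does not dominate the space of the first $k-q+2$ points. For $q\geq66$ and $n\geq3$ we have $2(n-1)(q-18)\geq n(q-2)$. So by (b) the components not contained in $B_1$ have too small a dimension to dominate. On $B_1$, three of the first $k-q+2$ points are collinear. $\ed$

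\ni
{\it Proof of Corollary 1.2.} The Seshadri constant is the largest $\varepsilon$ for which $H-\varepsilon\sum E_i$ is nef. It is at most $k^{-1/n}$, and it is at most $1/(q+1)<k^{-1/n}$ if $q+1$ points are collinear. For the converse, apply (b) to the countably many fractions $d/m$ with $k^{1/n}<d/m\leq q+1$. $\ed$

\end{document}
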